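\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\de}{\mathrm{d}}
\newcommand{\intc}{\int_\Gamma}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}

\title[Corner Poisson structures of General Relativity]{Corner Poisson structures of General Relativity in every dimension and their optimal reduction}
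\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Dirac and Poisson structures for the corner fields of Palatini--Cartan gravity in every dimension $N\geq3$ and for every cosmological constant. The pre-Dirac structure generated by Lorentz transformations and all diffeomorphisms has a canonical maximal completion. This completion is induced by an affine Poisson bivector, and hence by a strict BF$^2$V theory. On a spacelike corner the pre-Dirac structure is the sum of two halves, one for each null normal, and each half reduces into the graph of a linear Poisson structure. These reductions are optimal. For $N\geq4$ neither half fits into a Poisson structure on finitely many transversal jets, and the full structure can be reduced only by internal rotations of the tangent plane. This extends, and in four dimensions corrects, a recent theorem of Cattaneo, Fila-Robattino and Tecchiolli.
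\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gauge theory on a manifold with corners assigns geometric data to each stratum. The boundary carries a symplectic manifold with first-class constraints. A corner of codimension two is expected to carry a Poisson manifold, which the BV--BFV formalism \cite{CMR14} encodes as a BF$^2$V theory. For Palatini--Cartan gravity the boundary theory was constructed in \cite{CCS21}. The corner is harder, because diffeomorphisms transversal to it have non-integrable charges \cite{WZ00}.

Canepa and Cattaneo \cite{CC24} showed that in four dimensions the corner two-form induced by the BFV theory is singular. After freezing the transversal diffeomorphisms they obtained a Poisson submanifold of the dual of an Atiyah algebra. Cattaneo, Fila-Robattino and Tecchiolli \cite{CFT26} then found, for $N=4$ and $\Lambda=0$, that all gauge transformations together with their corner one-forms span an isotropic and involutive distribution $D$. Their main theorem states that the quotient by the common kernel of the one-forms turns $D$ into the graph of a Poisson bivector in the two fields $E=e^2/2$ and $\Omega=e(\omega-\omega_0)$. From this they derive an affine Poisson structure and a strict BF$^2$V theory.

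The present paper takes up their program in all dimensions and with a cosmological constant. One step has to be changed, already for $N=4$. The common kernel of the one-forms is not involutive (Example~\ref{ex:counter}), so the quotient used in \cite{CFT26} does not exist. The obstruction is the symplectic flux of gravitational radiation. We keep the radiative data as Poisson-commuting variables, and obtain the following for every $N\geq3$ and every $\Lambda$.

\begin{enumerate}[label=(\alph*)]
\item On spacelike and timelike corners, $D$ has a canonical maximal isotropic completion. It is a Dirac structure on an open dense set, and it is the pull-back of an affine Poisson structure on an extension of the space of corner fields (Theorem~\ref{thm:affine}). This gives a strict BF$^2$V theory containing all the gauge transformations.
\item On a spacelike corner $D=D^++D^-$, where $D^\pm$ consists of Lorentz transformations, tangential diffeomorphisms and deformations along one null normal. Each $D^\pm$ descends to an explicit quotient $P^\pm_\Gamma$, where it lies in the graph of a linear Poisson structure (Theorem~\ref{thm:null}).
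\item For $N\geq4$ and spacelike corners nothing smaller works (Theorem~\ref{thm:optimal}). The space $P^\pm_\Gamma$ is the maximal reduction of $D^\pm$, and $D$ can be reduced only by internal rotations of the tangent plane. No Poisson structure on finitely many transversal jets accommodates $D^\pm$, even after a $B$-transformation of finite order.
\end{enumerate}

In particular, $D$ reduces to a Poisson graph in finitely many fields exactly when $N=3$. Statement (b) goes beyond \cite{CC24} in that the reduced Poisson structure generates deformations which move the corner. Such deformations are also excluded from the recent reduction of gravity on null hypersurfaces in \cite{HMRS26}. A different corner bracket, based on a reformulation of four-dimensional gravity, is proposed in \cite{Lan26}.

Several ingredients come from earlier work. The pre-Dirac viewpoint is that of \cite{CFT26}. Describing a solution by its coframe, its connection and the derivatives of its curvature goes back to Cartan; see \cite{FS14} for the Lie algebroid and \cite{AG14,GK21,SS21} for the compatible presymplectic structure, of which Proposition~\ref{prop:predirac} is a corner version. Brackets of non-integrable charges with a field-dependent cocycle are due to Barnich and Troessaert \cite{BT11}. They were put in algebroid form in \cite{Bar17}, studied on null boundaries in \cite{CS21}, and obtained as Dirac brackets by freezing the radiative modes in \cite{Wie22}. The null data are those of Sachs \cite{Sac62}, and the parameter that we use along null rays is the dressing time of Ciambelli, Freidel and Leigh \cite{CFL24}.

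\subsection*{Structure of the paper}
Section~\ref{sec:background} fixes the language of Dirac structures on spaces of fields and recalls the Poisson structure on the dual of a Lie algebroid. Section~\ref{sec:PC} introduces the corner fields and the pre-Dirac structure. Section~\ref{sec:max} proves (a), and Section~\ref{sec:red} proves (b) and (c). Section~\ref{sec:BF2V} passes to the BF$^2$V description. The appendices contain the construction of charts and two longer arguments. No result of \cite{CFT26} is used in the proofs.

\section{Geometrical background}\label{sec:background}

\subsection{Generalized geometry on spaces of fields}
Let $\Gamma$ be a closed, connected, oriented manifold. Our spaces of fields are Fr\'echet manifolds. In a chart, a point is a finite or countable list of smooth sections $\varphi^i$ over $\Gamma$, and changes of chart are differential operators. We write $\Z\varphi$ for the variation of $\varphi$ along a tangent vector $\Z$.

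A covector is \emph{regular} if it is a finite sum $\sum_i\intc f_i\,\delta\varphi^i$ with smooth $f_i$, and $T^*$ denotes the space of regular covectors. A one-form is regular if it is locally such a sum, with $f_i$ depending smoothly on the point. The pairing and the Dorfman bracket are
\[
\langle\Y+\beta,\Z+\beta'\rangle=\beta'(\Y)+\beta(\Z),\qquad
[\Y+\beta,\Z+\beta']=[\Y,\Z]+\mathrm L_\Y\beta'-\iota_\Z\delta\beta .
\]

\begin{definition}
A \emph{pre-Dirac structure} is a vector space of smooth sections $\Y+\beta$ which is isotropic and closed under the bracket. It is a \emph{Dirac structure} if its values form a smooth subbundle of $T\oplus T^*$ equal to its own orthogonal.
\end{definition}

A Poisson bivector is a skew differential operator $\pi^\sharp\colon T^*\to T$ whose bracket on local functionals satisfies the Jacobi identity. We write $\pi(\beta,\beta')=\beta'(\pi^\sharp\beta)$. The \emph{pull-back} of its graph along a map $p$ consists of the elements $\Z+p^*\beta$ with $p_*\Z=\pi^\sharp\beta$. If $p$ is a submersion, that is, locally a projection, the pull-back is pre-Dirac and contains the vector fields tangent to the fibres.

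\subsection{Duals of Lie algebroids}
Let $B\to\mathcal R$ be a Lie algebroid over a space of fields, whose fibres are spaces of sections over $\Gamma$. Let $\kappa$ be a two-cocycle of $B$. Assume that the anchor $\rho$, the bracket and $\kappa$ are given by local expressions. Denote by $B^*$ the smooth dual, and by $Q_b$ the fibrewise linear function defined by a section $b$. The following construction is standard; see \cite{Cou90} for $\kappa=0$.

\begin{lemma}\label{lem:dual}
There is a unique Poisson bivector on $B^*$ such that
\[
\{Q_b,Q_{b'}\}=Q_{[b,b']}+\kappa(b,b'),\qquad\{Q_b,G\}=\rho(b)G,\qquad\{G,G'\}=0
\]
for all sections $b,b'$ and functionals $G,G'$ on $\mathcal R$ given by local expressions.
\end{lemma}

\begin{proof}
The covectors $\delta Q_b$ and $\delta G$ span $T^*$, and the formulas define a bivector by the Leibniz rule. Its Jacobiator is a trivector, so it suffices to evaluate it on these functions. On three $Q$'s it vanishes by the Jacobi identity of $B$ and the cocycle condition. On $Q_b,Q_{b'},G$ it vanishes because $\rho$ preserves brackets. In the remaining cases every term is zero.
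\end{proof}

\section{Palatini--Cartan gravity on manifolds with corners}\label{sec:PC}

\subsection{The space of corner fields}
Let $\dim\Gamma=n\geq1$ and $N=n+2$. Let $\V$ be an oriented Lorentzian vector bundle of rank $N$ over $\Gamma$, pulled back to $\Gamma\times\mathbb R^2$ when necessary. Write $\Omega^{i,j}$ for the $i$-forms with values in $\wedge^j\V$. Products are taken factor by factor, so
\[
\phi\psi=(-1)^{ik+jl}\psi\phi\qquad(\phi\in\Omega^{i,j},\ \psi\in\Omega^{k,l}),
\]
and the signs in the Leibniz rules for $\de_\omega$ and $\iota_\xi$ depend on the form degree only. We identify $\wedge^N\V$ with $\mathbb R$, and $\wedge^2\V$ with $\mathfrak{so}(\V)$ through $(\nu\nu')\cdot w=\nu\langle\nu',w\rangle-\nu'\langle\nu,w\rangle$. Thus $(c\cdot\phi)\psi=-\phi\,(c\cdot\psi)$ whenever $c\in\Omega^{0,2}$ and $j+l=N$.

Put $e^{[k]}=e^k/k!$, with $e^{[k]}=0$ for $k<0$, and $E=e^{[n]}$. The action $\int EF_\omega+\Lambda e^{[n+2]}$ has field equations
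\begin{equation}\label{eq:EL}
\de_\omega e=0,\qquad F_\omega\,e^{[n-1]}+\Lambda e^{[n+1]}=0 .
\end{equation}
Using the coframe, we regard the curvature as a map $R\colon\wedge^2\V\to\wedge^2\V$, and its covariant derivatives $R^{(k)}=\nabla^kR$ as tensors over $\V$.

\begin{definition}
A \emph{formal solution} is a coframe near $\Gamma\times\{0\}\subset\Gamma\times\mathbb R^2$, with its torsion-free connection, which satisfies \eqref{eq:EL} to infinite order along $\Gamma$. Its \emph{corner field} is the pull-back
\[
x=(e,\omega,R^{(0)},R^{(1)},\dots)
\]
to $\Gamma$. We require that the induced metric $q=\langle e,e\rangle$ be non-degenerate, and that the orthogonal complement $\cN$ of $\cT=e(T\Gamma)$ have a global orthonormal frame. The set of corner fields is $F_\Gamma$. The space of all lists of this type, with no equation imposed, is $\tilde F_\Gamma$.
\end{definition}

To find coordinates on $F_\Gamma$, choose an orthonormal frame $(\epsilon_t,\epsilon_s)$ of $\cN$ which depends algebraically on $e$ near a given value. Let $\eta_t,\eta_s=\pm1$ be the squared norms. Let $\Sigma$ be the hypersurface swept out by the geodesics tangent to $\epsilon_s$, with parameter $s$, and let $t$ be the Gaussian normal coordinate of $\Sigma$. The metric takes the form
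\begin{equation}\label{eq:gauge}
g=\eta_t\,\de t^2+g_t,\qquad g_0=\eta_s\,\de s^2+q_s,\qquad \partial_tg_{ss}|_{t=0}=0 .
\end{equation}
Indices $i,j$ refer to $\Gamma$. The \emph{free fields} are the following sections over $\Gamma$.
\begin{itemize}
\item[--] Order $0$: the field $e$.
\item[--] Order $1$: $\partial_sg_{ij}$, $\partial_tg_{ij}$ and $\partial_tg_{si}$. These give the second fundamental form and the normal connection $\nabla^\perp$, and so parametrize the connections with $\de_\omega e=0$.
\item[--] Order $k\geq2$: the trace-free parts $U_k$ of $\partial_s^kg_{ij}$ and $W_k$ of $\partial_s^{k-1}\partial_tg_{ij}$.
\end{itemize}

\begin{lemma}\label{lem:chart}
The free fields are charts in which $F_\Gamma$ is a submanifold of $\tilde F_\Gamma$. The Taylor coefficients of $g$ of degree $k$ in $(s,t)$ depend only on the free fields of order at most $k$. If only $(U_k,W_k)$ is changed, the degree $k$ part of $g_{ij}$ changes by the trace-free homogeneous polynomial $h_{ij}(s,t)$ determined by
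\begin{equation}\label{eq:leading}
(\eta_t\partial_t^2+\eta_s\partial_s^2)h=0,\qquad\partial_s^kh=\Delta U_k,\qquad\partial_s^{k-1}\partial_th=\Delta W_k .
\end{equation}
\end{lemma}

The proof is the usual formal solution of the Cauchy problem, and is given in Appendix~\ref{app:chart}.

\subsection{The pre-Dirac structure}
A gauge parameter is a pair $a=(c,\mu)\in\Omega^{0,2}\oplus\Omega^{0,1}$. With $R_\mu=R(\mu,e\,\cdot\,)\in\Omega^{1,2}$, it defines a vector field on $\tilde F_\Gamma$:
\begin{equation}\label{eq:X}
\X_ae=\de_\omega\mu-c\cdot e,\qquad\X_a\omega=\de_\omega c+R_\mu,\qquad\X_aR^{(k)}=\iota_\mu R^{(k+1)}-c\cdot R^{(k)} .
\end{equation}

These formulas have a geometric meaning which we use repeatedly. Fix a formal solution on a neighbourhood $M$ of $\Gamma$. A \emph{position} of the corner is an isometric bundle map $\V|_\Gamma\to TM$ covering an embedding $\Gamma\to M$. Each position near the initial one gives a point of $\tilde F_\Gamma$ by pull-back. At $y\in\Gamma$ a position is a point of the frame bundle of $M$. Move this point along the vector field on which the connection and solder forms take the values $c(y)$ and $\mu(y)$. By the structure equations, the resulting variation is \eqref{eq:X}, and these vector fields on the frame bundle have bracket
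\begin{equation}\label{eq:bracket}
[a,a']=\bigl([c,c']-R(\mu,\mu'),\ c\cdot\mu'-c'\cdot\mu\bigr).
\end{equation}
For field-dependent parameters one adds $\X_aa'-\X_{a'}a$. The fields $\X_a$ are tangent to $F_\Gamma$ (Appendix~\ref{app:chart}). Hence $A=F_\Gamma\times(\Omega^{0,2}\oplus\Omega^{0,1})$ is a Lie algebroid: the Jacobi identity and the relation $[\X_a,\X_{a'}]=\X_{[a,a']}$ are inherited from the frame bundle.

The variation of the boundary constraint $\int_\Sigma c\,\de_\omega E+\mu(F_\omega e^{[n-1]}+\Lambda e^{[n+1]})$ leaves on $\partial\Sigma=\Gamma$ the one-form
\begin{equation}\label{eq:form}
\cX_a(\Z)=\intc c\,\Z E+\Z\omega\,\tau,\qquad\tau=\mu\,e^{[n-1]} .
\end{equation}

\begin{definition}
Set $\sD_a=\X_a+\cX_a$. We denote by $D$ the space of all $\sD_a$ with $a$ a smooth section of $A$, and by $D_x$ its space of values at $x$.
\end{definition}

\begin{remark}
For $N=4$ and $\Lambda=0$ this is the distribution of \cite[\S5.1]{CFT26}, up to sign conventions. Its four families arise by splitting $\mu$ into one tangential and two transversal parts and shifting $c$ by a field-dependent amount. The corner fields used there are jets of Cauchy data. One passes to $F_\Gamma$ by forgetting the hypersurface through $\Gamma$ and the gauge away from $\Gamma$.
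\end{remark}

Let $\Phi=e^{[n-2]}F_\omega+\Lambda e^{[n]}$ and $\Psi=e^{[n-3]}F_\omega+\Lambda e^{[n-1]}$. Contracting \eqref{eq:EL} once and twice, and using $\iota_\xi e^{[k]}=(\iota_\xi e)e^{[k-1]}$, we find on $F_\Gamma$
\begin{align}
R_\mu e^{[n-1]}&=-\mu\Phi,\label{eq:E1}\\
R(\mu,\mu')e^{[n-1]}&=-\mu\mu'\Psi+(\mu'R_\mu-\mu R_{\mu'})e^{[n-2]} .\label{eq:E2}
\end{align}

\begin{proposition}\label{prop:predirac}
$D$ is a pre-Dirac structure, with $[\sD_a,\sD_{a'}]=\sD_{[a,a']}$. The form $S(a,a')=\cX_{a'}(\X_a)$ is a two-cocycle of $A$, given by
\begin{equation}\label{eq:S}
S(a,a')=\intc[c,c']E+\de_\omega c\,\tau'-\de_\omega c'\,\tau+\mu\mu'\Phi .
\end{equation}
\end{proposition}

\begin{proof}
Since $\X_aE=\de_\omega\tau-c\cdot E$, we have
\[
\cX_{a'}(\X_a)=\intc c'(\de_\omega\tau-c\cdot E)+\de_\omega c\,\tau'+\mu'R_\mu e^{[n-1]} .
\]
Integration by parts and \eqref{eq:E1} give \eqref{eq:S}. This expression is skew, so $D$ is isotropic. The identity
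\begin{equation}\label{eq:invol}
\mathrm L_{\X_a}\cX_{a'}-\iota_{\X_{a'}}\delta\cX_a=\cX_{[a,a']}
\end{equation}
is proved in Appendix~\ref{app:invol}. Evaluated on $\X_{a''}$, it says that the cyclic sum of $\X_aS(a',a'')-S([a,a'],a'')$ vanishes, which is the cocycle condition.
\end{proof}

\section{Maximality and the affine Poisson structure}\label{sec:max}

We complete $D$ by adding covectors. Let $\Ann_x\subset T_x^*F_\Gamma$ be the annihilator of all the vectors $\X_a$, and put
\[
\overline D_x=D_x+\Ann_x .
\]
Any maximal isotropic subspace which contains $D_x$ and has the same tangent projection must contain $\overline D_x$, so this choice is canonical. Let
\[
\widehat P_\Gamma=A^*=F_\Gamma\times(\Omega^{n,n}\oplus\Omega^{n,n+1})\ni(x,\widehat E,\widehat\Omega),\qquad Q_a=\intc c\,\widehat E+\mu\,\widehat\Omega .
\]

\begin{theorem}\label{thm:affine}
Let $N\geq3$ and $\Lambda\in\mathbb R$.
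\begin{enumerate}[label=(\roman*)]
\item For field-independent $a,a'$ and $\beta,\beta'\in T^*F_\Gamma$, the formula
\begin{equation}\label{eq:pihat}
\widehat\pi(\delta Q_a+\beta,\delta Q_{a'}+\beta')=Q_{[a,a']}-S(a,a')+\beta'(\X_a)-\beta(\X_{a'})
\end{equation}
defines a Poisson bivector on $\widehat P_\Gamma$, affine in $(\widehat E,\widehat\Omega)$.
\item The pull-back of its graph to the zero section is $\overline D$, and $\overline D_x^\perp=\overline D_x$ at every $x\in F_\Gamma$.
\item For $N\geq4$, $\overline D$ is a Dirac structure on the open dense set $F^\circ_\Gamma$ where $a\mapsto\X_a$ is injective. For $N=3$, $\overline D=D$ is the graph of a Poisson bivector on $F_\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Apply Lemma~\ref{lem:dual} to $A$ and the cocycle $-S$.

(ii) On the zero section, $\widehat\pi^\sharp(\delta Q_a+\beta)$ projects to $\X_a$, and its value on $\delta Q_{a'}$ is
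\[
-S(a,a')-\beta(\X_{a'})=(\cX_a-\beta)(\X_{a'}).
\]
It is therefore tangent to the zero section exactly when $\beta\in\cX_a+\Ann_x$. This identifies the pull-back, which is clearly isotropic.

For maximality, consider the first-order differential operators
\[
\X^k\colon a\longmapsto(\X_a\omega,\X_ae,\X_aR^{(0)},\dots,\X_aR^{(k)}).
\]
The symbol of $\X^k$ at $\xi\neq0$ is $a\mapsto(\xi\otimes a,0)$, which is injective. For such an operator on a closed manifold the kernel is finite-dimensional, and the smooth sections of the target are the orthogonal sum of the image and the kernel of the adjoint \cite{BE69}. Elements of the latter kernel define covectors in $\Ann_x$.

Now let $\Y+\beta$ be orthogonal to $\overline D_x$. Then $\Ann_x$ annihilates $\Y$. Hence, for each $k$, the parameters $a$ for which $\X^ka$ equals the corresponding components of $\Y$ form a nonempty finite-dimensional affine space. These spaces decrease with $k$, so they stabilize, and $\Y=\X_a$ for some $a$. The covector $\beta-\cX_a$ is then orthogonal to $D_x$, so it lies in $\Ann_x$.

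(iii) Consider the sections $\sD_a+\beta$, where $\beta$ is a regular one-form with values in $\Ann$. We have $[\beta,\beta']=0$ and
\[
[\sD_a,\beta]=-[\beta,\sD_a]=\mathrm L_{\X_a}\beta=\iota_{\X_a}\delta\beta .
\]
The last expression is tensorial in $a$, and for constant $a$ the Lie derivative is regular. It takes values in $\Ann$ because $(\mathrm L_{\X_a}\beta)(\X_{a'})=-\beta(\X_{[a,a']})=0$. By Proposition~\ref{prop:predirac}, these sections are closed under the bracket.

At a point of $F_\Gamma^\circ$ some $\X^k$ is injective. The elliptic operator $(\X^k)^*\X^k$ is then invertible nearby, with smoothly varying inverse. So $F^\circ_\Gamma$ is open, and $((\X^k)^*\X^k)^{-1}(\X^k)^*$ gives a smooth projection $\Pi$ of $TF_\Gamma$ onto the span of the $\X_a$. Its transpose preserves regular covectors. Thus $\Ann$ is the image of the smooth projection $1-\Pi^*$, and $\overline D\cong A\oplus\Ann$ is a smooth subbundle. Density is proved in Appendix~\ref{app:dense}.

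For $N=3$ there are no free fields of order $k\geq2$, and $a\mapsto\cX_a=\intc c\,\delta e+\delta\omega\,\mu$ is an isomorphism onto $T^*$. So $D$ is already a graph, and the bivector is Poisson by Proposition~\ref{prop:predirac}. It is the familiar current algebra of three-dimensional gravity.
\end{proof}

\section{Reduction on spacelike corners}\label{sec:red}

In this section $F_\Gamma$ denotes the open subset on which $q$ is positive definite, and $\varrho$ is the volume form of $q$. For $H\in\mathrm{End}(T\Gamma)$ we write $eH=e\circ H\in\Omega^{1,1}$. Polarizing $(eH)^{[n]}=\det H\,E$ gives
\begin{equation}\label{eq:det}
(eH)\,e^{[n-1]}=\tr H\,E,\qquad(eH)(eH')\,e^{[n-2]}=\bigl(\tr H\tr H'-\tr(HH')\bigr)E .
\end{equation}

The bundle $\cN$ is the sum of two null lines $L^\pm$. We label them so that
\[
\bar\ell\,\ell\,E=\varrho\qquad\text{for }\ell\in L^+,\ \bar\ell\in L^-,\ \langle\ell,\bar\ell\rangle=1 .
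\]
Reversing the orientation of $\V$ exchanges the labels and changes the sign of every $\cX_a$. It therefore suffices to treat $L=L^+$. For a nowhere vanishing section $\ell$ of $L$, write the $\cT$-component of $\de_\omega\ell$ as $e\chi$. The endomorphism $\chi$ is symmetric. Its trace is the expansion $\theta$ and its trace-free part is the shear $\sigma$.

\begin{definition}
Let $A^\pm\subset A$ consist of the parameters with $\mu\in(L^\pm)^\perp=\cT\oplus L^\pm$, and let $D^\pm\subset D$ be the corresponding sections. Thus $D=D^++D^-$.
\end{definition}

\begin{lemma}
$D^\pm$ is a pre-Dirac structure.
\end{lemma}

\begin{proof}
Let $a,a'$ be sections of $A^+$, with $\mu=e\zeta+f\ell$ and $\mu'=e\zeta'+f'\ell$. Varying $\langle\ell,e\rangle=0$ and $\langle\ell,\ell\rangle=0$ gives $\langle\X_a\ell+c\cdot\ell,\mu'\rangle=q(\chi\zeta',\zeta)$. Hence $\langle\ell,\X_a\mu'+c\cdot\mu'\rangle=-q(\chi\zeta',\zeta)$. This is symmetric in $a$ and $a'$, so $[a,a']$ is a section of $A^+$.
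\end{proof}

\subsection{The reduced space of corner fields}
The reduced fields are the line $L$ and three further objects $J$, $M$ and $\gamma$.

Let $\mathfrak{at}$ be the Atiyah algebra of infinitesimal automorphisms of $\V|_\Gamma$. An element is a metric derivation $\alpha$ of $\V$ covering a vector field $\zeta$. It defines the section
\[
a(\alpha)=(c_\alpha,e\zeta),\qquad c_\alpha=\nabla^\omega_\zeta-\alpha,
\]
of $A^+$, and $\X_{a(\alpha)}$ is the Lie derivative along $\alpha$. Since $(\iota_\zeta\Z\omega)E=\Z\omega\,\iota_\zeta E$ on $\Gamma$,
\begin{equation}\label{eq:J}
\cX_{a(\alpha)}=\delta J_\alpha,\qquad J_\alpha=\intc c_\alpha E .
\end{equation}
The functional $J$ vanishes on sections of $\wedge^2L^\perp$, because $E$ takes values in $\wedge^nL^\perp$ and $L^\perp$ has rank $n+1$.

The geodesics tangent to $\ell$ sweep out a null hypersurface. Let $q(u)$ and $\varrho(u)$ be the metric and the volume form on its cut at affine parameter $u$, viewed on $\Gamma$. Their values at $y\in\Gamma$ depend only on the point reached on the ray through $y$. The \emph{dressing time} \cite{CFL24} is
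\[
v=\int_0^u\bigl(\varrho(u')/\varrho(0)\bigr)^{(n-1)/n}\,\de u' .
\]
Starting from another cut changes $v$ by an affine transformation on each ray. The definition of $v$ and the Raychaudhuri equation $\partial_u\theta=-\theta^2/n-\tr\sigma^2$ give, on $\Gamma$,
\begin{equation}\label{eq:ray}
\nabla_{\partial_v}\partial_v=-\tfrac{n-1}{n}\,\theta\,\ell,\qquad\partial_v\varrho=\theta\varrho,\qquad\partial_v^2\varrho=-\tr(\sigma^2)\,\varrho .
\end{equation}
Define $M\in\Omega^n(\Gamma,L^*)$ by $M(\ell)=\theta\varrho$. Let $\gamma_y$ be the infinite jet at $0$ of the map which sends $v\ell_y\in L_y$ to the conformal class of $q(u(v))_y$. Neither $M$ nor $\gamma$ depends on the choice of $\ell$.

We now describe the space in which these data live. Let $\mathcal R$ be the space of all pairs $(L,\gamma)$, where $L\subset\V$ is a null line subbundle and $\gamma_y$ is an infinite jet at $0$ of a map from $L_y$ to the conformal structures on $T_y\Gamma$. Let $\mathbb S\to\Gamma$ be the bundle of null lines of $\V$, and let $\mathfrak t$ be the space of sections of the tautological line bundle over $\mathbb S$.

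The Lie algebra $\mathfrak b=\mathfrak{at}\ltimes\mathfrak t$, with $\mathfrak t$ abelian, acts on $\mathcal R$. An element $\alpha$ acts by Lie derivative. An element $\lambda\in\mathfrak t$ fixes $L$ and differentiates $\gamma$ in the direction $\lambda\circ L$; we call this vector field $\mathbb T_\lambda$. The bracket of $\mathfrak b$ is $[\alpha,b]=-\mathrm L_\alpha b$, which makes the action a homomorphism.

Consider the subspaces
\[
\mathfrak i_L=\Omega^0(\Gamma,\wedge^2L^\perp)\oplus\{\lambda\in\mathfrak t:\lambda\circ L=0\}\subset\mathfrak b .
\]
Elements of $\wedge^2L^\perp$ annihilate $L$. Hence $\mathfrak i_L$ acts trivially at $(L,\gamma)$, and $[\mathfrak t,\mathfrak i_L]\subset\mathfrak i_L$. The family $\mathfrak i$ is also $\mathfrak{at}$-equivariant, so it is an ideal of the action algebroid $\mathcal R\times\mathfrak b$. Let $B$ be the quotient algebroid. Its smooth dual consists of all quadruples $(L,\gamma,J,M)$ with $J$ a smooth functional on $\mathfrak{at}$ vanishing on $\wedge^2L^\perp$, and $M\in\Omega^n(\Gamma,L^*)$.

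Set $M_\lambda=\intc M(\lambda\circ L)$. By Lemma~\ref{lem:dual}, $B^*$ has a linear Poisson structure $\pi^+$ with
\begin{equation}\label{eq:piplus}
\begin{aligned}
\{J_\alpha,J_{\alpha'}\}&=J_{[\alpha,\alpha']},&\{J_\alpha,M_\lambda\}&=M_{[\alpha,\lambda]},&\{M_\lambda,M_{\lambda'}\}&=0,\\
\{J_\alpha,G\}&=\alpha\cdot G,&\{M_\lambda,G\}&=\mathbb T_\lambda G,&\{G,G'\}&=0,
\end{aligned}
\end{equation}
where $G,G'$ are functionals of $(L,\gamma)$.

\begin{definition}
Let $p^+\colon F_\Gamma\to B^*$ be the map $x\mapsto(L,\gamma,J,M)$. Its image is the \emph{reduced space} $P^+_\Gamma$. We define $p^-$, $P^-_\Gamma$ and $\pi^-$ in the same way from $L^-$, reversing the orientation of $\V$ and then the sign of the bivector.
\end{definition}

\begin{lemma}\label{lem:subm}
The map $p^+$ is a submersion, so $P_\Gamma^+$ is open in $B^*$. The vectors $\X_{(c,0)}$ with $c\in\wedge^2\cT$ are tangent to its fibres. If $\Y e=0$ and $p^+_*\Y=p^-_*\Y=0$, then $\Y=0$.
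\end{lemma}

\begin{proof}
At a point of $B^*$, the restriction of $J$ to $\Omega^{0,2}$ is given by an $n$-form $E$ with values in the annihilator $\wedge^nL^\perp$ of $\wedge^2L^\perp$. Such a form is decomposable. Near the image of $p^+$, the pair $(L,E)$ is thus equivalent to a spacelike subbundle $\cT$ and a volume form. Adding $\gamma(0)$ gives $e$ up to rotations of $\cT$. By \eqref{eq:J}, the remaining part of $J$ is equivalent to $\nabla^\perp$. The pairs $(M^\pm,\partial_v\gamma^\pm(0))$ are the two null components of the second fundamental form. None of the reduced fields changes under a rotation of $\cT$.

For $k\geq2$, the derivative $\partial_v^k\gamma(0)$ depends only on the free fields of order at most $k$. Change $(U_k,W_k)$ and take $\ell=\partial_t\pm\partial_s$. The null geodesics and the dressing time change by $O(u^{k+1})$. By \eqref{eq:leading}, $\partial_v^k\gamma(0)$ therefore changes by
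\[
(\partial_t\pm\partial_s)^kh=(\pm2)^{k-1}(\Delta W_k\pm\Delta U_k).
\]
So a triangular change of chart replaces $(U_k,W_k)$ by $(\partial_v^k\gamma^+(0),\partial_v^k\gamma^-(0))$. In the new chart $p^+$ forgets exactly the rotation of $\cT$, the field $M^-$ and the derivatives of $\gamma^-$. All the claims follow.
\end{proof}

\subsection{The Poisson structure on $P^\pm_\Gamma$}

\begin{theorem}\label{thm:null}
Let $N\geq3$ and $\Lambda\in\mathbb R$. For every $x\in F_\Gamma$ and $a\in A^\pm_x$ there is a unique regular covector $\beta_a$ at $p^\pm(x)$ such that
\[
\cX_a=(p^\pm)^*\beta_a,\qquad p^\pm_*\X_a=(\pi^\pm)^\sharp\beta_a .
\]
The space of these covectors depends only on $p^\pm(x)$. Thus $D^\pm$ descends to $P^\pm_\Gamma$ and lies in the graph of the Poisson bivector $\pi^\pm$. This is the only bivector with that property for which the functionals of $(L,\gamma)$ commute.
\end{theorem}

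\begin{proof}
We drop the superscript $+$. Uniqueness of $\beta_a$ follows from Lemma~\ref{lem:subm}.

\emph{Step 1: tangential parameters.} For $a=a(\alpha)$ take $\beta_a=\delta J_\alpha$. By \eqref{eq:piplus}, $\pi^\sharp\delta J_\alpha$ is the Lie derivative along $\alpha$. The map $p$ commutes with automorphisms of $\V$, so this vector equals $p_*\X_{a(\alpha)}$.

\emph{Step 2: a convenient null parameter.} Fix $f\in C^\infty(\Gamma)$. It remains to treat one parameter with $\mu=f\ell$, since every element of $A_x^+$ is the sum of such a parameter and some $a(\alpha)$. Move the corner through the cuts $v=\varepsilon f$. Choose the frames so that $\ell\in\V$ is always sent to $\partial_v$ and $\cT\subset\V$ to the tangent plane of the cut. Let $a=(c,f\ell)$ be the velocity of this curve of positions. Then $\X_a$ fixes $\cT$ and $L$, and
\begin{equation}\label{eq:move}
\X_a\gamma=f\partial_v\gamma,\qquad\X_aM(\ell)=f\partial_v^2\varrho=-f\tr(\sigma^2)\varrho .
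\end{equation}
Since $\partial_v$ has constant components, $c\cdot\ell=f\nabla_{\partial_v}\partial_v$. By \eqref{eq:ray} and $(\bar\ell\ell)\cdot\ell=-\ell$, the $\wedge^2\cN$-component of $c$ is $\frac{n-1}nf\theta\,\bar\ell\ell$.

\emph{Step 3: the one-form.} Choose $\lambda\in\mathfrak t$ with $\langle\lambda,\bar\ell\rangle=f$ near $L$, where $\bar\ell$ is frozen at its value at $x$. We claim that $\cX_a=p^*\beta_a$ for
\begin{equation}\label{eq:beta}
\beta_a=\delta M_\lambda+\phi,\qquad\phi(\Z)=\frac12\intc f\tr(\sigma\,q^{-1}\Z q)\,\varrho .
\end{equation}
As $\sigma$ is trace-free, $\phi$ involves only the variation of $\gamma(0)$. All the ingredients of \eqref{eq:beta} are determined by $p(x)$ and $f\ell$.

Every tangent vector is the sum of a vector $\X_{(c',0)}$ with $c'\in\cN\wedge\cT$ and a vector $\Z$ with $\Z e=eH$. On the first kind, isotropy gives $\cX_a(\X_{(c',0)})=-\intc c'\,\X_aE$. This is zero because $\X_aE$ is proportional to $E$. The covector $\beta_a$ vanishes there too. Indeed, $q$ and $M$ are carried along by Lorentz transformations, and the normalization of $\lambda$ is preserved to first order since $\langle c'\cdot\ell,\bar\ell\rangle=0$.

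Now let $\Z e=eH$. Then $\cN$ is fixed and we keep $\ell$ fixed. Write the $\bar\ell\wedge\cT$-component of $\Z\omega$ as $\bar\ell\,(eK)$. The $\cT$-component of $\Z\omega\cdot\ell$ is $-eK$, so varying the definition of $\chi$ gives $-K=\Z\chi+H\chi$. No other component of $\Z\omega$ contributes to \eqref{eq:form}. By \eqref{eq:det},
\[
\Z\omega\,f\ell\,e^{[n-1]}=f\Bigl(\Z\theta+\tr(\sigma H)+\tfrac1n\theta\tr H\Bigr)\varrho,\qquad c\,\Z E=\tfrac{n-1}nf\theta\tr H\,\varrho .
\]
Since $\Z\varrho=\tr H\,\varrho$, the sum is $f\,\Z(\theta\varrho)+f\tr(\sigma H)\varrho$. This proves the claim.

\emph{Step 4: the vector field.} We compare $p_*\X_a$ and $\pi^\sharp\beta_a$ on the covectors $\delta G$, $\delta J_\alpha$ and $\delta M_{\lambda'}$, which span $T^*$. On $\delta G$ both give $\mathbb T_\lambda G$, by \eqref{eq:move} and \eqref{eq:piplus}. On $\delta J_\alpha$, isotropy and Steps 1 and 3 give
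\[
\X_aJ_\alpha=\cX_{a(\alpha)}(\X_a)=-\cX_a(\X_{a(\alpha)})=-\beta_a(\pi^\sharp\delta J_\alpha)=\pi(\beta_a,\delta J_\alpha).
\]
Finally, if $\lambda'\circ L=f'\ell$, then \eqref{eq:piplus} and \eqref{eq:move} give
\[
\pi(\beta_a,\delta M_{\lambda'})=-\phi(\mathbb T_{\lambda'})=-\intc ff'\tr(\sigma^2)\varrho=\X_aM_{\lambda'} .
\]

For the last assertion, note that the covectors $\beta_a$ and $\delta G$ span $T^*$. A bivector is therefore determined by its contractions with the $\beta_a$ and its values on pairs $\delta G,\delta G'$.
\end{proof}

\begin{remark}
The null deformations are thus generated by the non-closed one-forms \eqref{eq:beta}, and the Raychaudhuri equation is the $M$-component of $p_*\X_a=\pi^\sharp\beta_a$. The graph of $\pi^+$ is spanned by the reduction of $D^+$ together with the Hamiltonian sections of the functionals of $(L,\gamma)$. The projection to $J$ is a Poisson map to the dual of the Atiyah algebra, which is the setting of the tangent theory of \cite{CC24}.
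\end{remark}

\subsection{Optimality of the reduction}
Let $N\geq4$. Fix a nowhere vanishing $\lambda\in\mathfrak t$, which exists because $\V$ has a timelike section. Consider the section $a=(0,\ell)$ of $A^+$ with $\ell=\lambda\circ L$. It depends on the fields only through $e$.

\begin{lemma}\label{lem:flux}
Let $\Y$ be a tangent vector with $\Y e=0$ and $\cX_b(\Y)=0$ for all $b\in A^+$. Then $\Y\omega=\bar\ell\,(eH)+\ell\,(e\bar H)$ with $H,\bar H$ symmetric and $\tr H=0$. Moreover,
\begin{equation}\label{eq:flux}
\delta\cX_a(\Y,\Z)=\intc\bar\ell\,\ell\,(eH)\,\Z e\;e^{[n-2]} .
\end{equation}
If $\Z e=eH'$, this equals $-\intc\tr(HH')\varrho$.
\end{lemma}

\begin{proof}
The linearized torsion equation is $\Y\omega\cdot e=0$. It forces the $\wedge^2\cT$-component of $\Y\omega$ to vanish, and $H,\bar H$ to be symmetric. The hypothesis says that $\Y\omega\,\mu\,e^{[n-1]}=0$ for all $\mu\in L^\perp$. Taking $\mu\in\cT$ removes the $\wedge^2\cN$-component, and taking $\mu=\ell$ gives $\tr H=0$.

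For $\tau=\ell e^{[n-1]}$ we have $\Y\tau=0$, so
\[
\delta\cX_a(\Y,\Z)=-\intc\Y\omega\,\bigl(\Z\ell\;e^{[n-1]}+\ell\,\Z e\;e^{[n-2]}\bigr).
\]
The first term vanishes because $\Z\ell\in L^\perp$. The second is \eqref{eq:flux}, and the last assertion follows from \eqref{eq:det}.
\end{proof}

The next lemma rests on the positivity of $\tr H^2$, that is, of the energy flux.

\begin{lemma}\label{lem:rigid}
Let $\cD$ be a pre-Dirac structure on an open subset of $F_\Gamma$ with $D^+\subset\cD$. If a vector field $\Y\in\cD$ satisfies $\Y e=0$, then $p^+_*\Y=0$.
\end{lemma}

\begin{proof}
By isotropy, Lemma~\ref{lem:flux} applies to $\Y$ at every point. The section
\[
[\sD_a,\Y]=\Y'-\iota_\Y\delta\cX_a,\qquad\Y'=[\X_a,\Y],
\]
belongs to $\cD$, and $\Y'e=-\Y(\de_\omega\ell)=-\Y\omega\cdot\ell=eH$. This section pairs to zero with itself, so
\[
0=\delta\cX_a(\Y,\Y')=-\intc\tr(H^2)\,\varrho .
\]
Since $H$ is symmetric and $q$ is positive definite, $H=0$. By \eqref{eq:flux}, $\iota_\Y\delta\cX_a=0$. Hence $\Y'$ is again a vector field in $\cD$ with $\Y'e=0$.

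It follows by induction on $k$ that $\Y\X_a^ke=0$ for all such $\Y$, because $\Y\X_a^{k+1}e=\X_a\Y\X_a^ke-\Y'\X_a^ke$. Now $a$ moves the corner along its null geodesics with parallel frames. The cuts remain orthogonal to the geodesics, so $L$ and $\ell$ are constant during this motion. Therefore $\X_a^kq=\partial_u^kq(u)|_{u=0}$, and $\Y$ annihilates the whole jet of $q(u)$. In particular it annihilates $\gamma$ and $M$, as well as $L$. Finally, $\Y J_\alpha=\cX_{a(\alpha)}(\Y)=0$.
\end{proof}

Suppose that a pre-Dirac structure is reduced along a submersion whose fibres lie in the kernel of its one-forms, as in \cite[\S3.1.2]{CFT26}. Pulling the result back gives a pre-Dirac structure which contains the original one and the vector fields tangent to the fibres, and which has no new one-forms. Parts (ii) and (iii) below therefore apply to every such reduction of $D^+$ and of $D$ respectively.

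\begin{theorem}\label{thm:optimal}
Let $N\geq4$, and let $\cD\supset D^+$ be a pre-Dirac structure on a nonempty open subset of a chart of $F_\Gamma$.
\begin{enumerate}[label=(\roman*)]
\item $\cD$ is not the pull-back of a Poisson graph along a submersion involving only finitely many free fields. Nor is it the $B$-transform of such a pull-back by a closed two-form involving only finitely many free fields.
\item Suppose that, at each point, every one-form occurring in $\cD$ equals some $\cX_b$. Then every vector field in $\cD$ is tangent to the fibres of $p^+$.
\item If in addition $\cD\supset D$, then every vector field in $\cD$ has the form $\X_{(c,0)}$ with $c\in\wedge^2\cT$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) In either case, for large $k$, $\cD$ would contain every vector field which varies only $U_k$. Such a field annihilates $e$. By the proof of Lemma~\ref{lem:subm}, it changes $\partial_v^k\gamma(0)$ wherever it is nonzero. This contradicts Lemma~\ref{lem:rigid}.

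(ii) Let $\Z\in\cD$ be a vector field. Pairing it with the sections $\sD_{(c,0)}$ gives $\Z E=0$, that is, $\Z e=eH'$ with $\tr H'=0$. For any symmetric trace-free $H$, Lemma~\ref{lem:chart} provides a tangent vector $\Y$ with $\Y e=0$ and $\Y\omega=\bar\ell\,(eH)$. By \eqref{eq:det}, every $\cX_b$ annihilates $\Y$. So does the one-form part $-\iota_\Z\delta\cX_a$ of $[\sD_a,\Z]$, by hypothesis. Lemma~\ref{lem:flux} now gives $\intc\tr(HH')\varrho=0$ for all such $H$, so $H'$ is skew.

Hence $\Z e=-c\cdot e$ for a unique $c\in\wedge^2\cT$, which depends smoothly on the fields. We have $\cX_{(c,0)}=0$, because a variation of $E$ has at most one factor in $\cN$. So $\Z-\X_{(c,0)}$ is a vector field in $\cD$ which annihilates $e$. Lemmas~\ref{lem:rigid} and~\ref{lem:subm} give $p^+_*\Z=0$.

(iii) Lemma~\ref{lem:rigid} applies to $\Z-\X_{(c,0)}$ for both null lines. This vector field therefore vanishes by Lemma~\ref{lem:subm}.
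\end{proof}

\begin{example}\label{ex:counter}
The conflict with \cite{CFT26} can be seen directly. Let $N=4$, $\Gamma=T^2$ and $H=\mathrm{diag}(1,-1)$. In \cite[\S5.2]{CFT26} the reduced space is obtained from the unconstrained pairs $(e,\omega)$ by dividing by the distribution
\[
\{\X:\ e\,\X e=0,\ e\,\X\omega=0\},
\]
which is stated there to be involutive. Fix $\nu\in\Omega^{0,1}$ and define two vector fields by
\[
\Y e=eH,\quad\Y\omega=0,\qquad\qquad\Z e=0,\quad\Z\omega=\nu\,(eH).
\]
Both belong to the distribution, by \eqref{eq:det}. However, $[\Y,\Z]\omega=\nu\,(eH^2)=\nu e$. Its product with $e$ is $2\nu E$, which is nonzero whenever $\nu\notin\cT$.

Imposing the field equations does not help. Let $\epsilon_0,\dots,\epsilon_3$ be a constant orthonormal frame with $\epsilon_0$ timelike, and let $\omega_0=0$. Put $e=\de y^1\epsilon_1+\de y^2\epsilon_2$ and $\omega=r\,\epsilon_3(eH)$ with $r\in\mathbb R$. These pairs are torsion-free, so they extend to points of $F_\Gamma$. They all have the same $E$ and $\Omega=e\omega=0$. But $F_\omega=r^2E$, so the would-be bracket of the two normal deformations,
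\[
S\bigl((0,\epsilon_0),(0,\epsilon_3)\bigr)=\pm(r^2+\Lambda)\,\mathrm{Area}(\Gamma),
\]
depends on $r$. By Theorem~\ref{thm:optimal}, the theorem of \cite[\S5.4]{CFT26} cannot hold as a statement about a reduction of $D$, and adjoining finitely many transversal jets does not repair it.
\end{example}

\section{The BF$^2$V structure}\label{sec:BF2V}

A strict BF$^2$V theory is a graded manifold with a symplectic form of degree one and a function of degree two which satisfies the classical master equation. A Poisson bivector on $P$ is such a function on $T^*[1]P$. Theorems~\ref{thm:affine} and~\ref{thm:null} thus give strict BF$^2$V theories on $T^*[1]\widehat P_\Gamma$ and $T^*[1]P^\pm_\Gamma$.

Write $\frac12\kappa(a,a)$ for the degree-two function defined by a skew form $\kappa$. On $T^*[1]\widehat P_\Gamma$ the ghosts $a=(c,\mu)$ are conjugate to $(\widehat E,\widehat\Omega)$. Denoting the momenta of $x$ by $x^\dag$, the action is
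\[
\widehat{\mathcal S}_\Gamma=\tfrac12Q_{[a,a]}-\tfrac12S(a,a)+x^\dag(\X_a).
\]

\begin{proposition}
The equations $\widehat E=\widehat\Omega=0$ and $x^\dag=\cX_a$ embed $A[1]$ in $T^*[1]\widehat P_\Gamma$. The canonical one-form pulls back to $\cX_a$, and the action pulls back to
\[
\tfrac12S(a,a)=\intc\tfrac12[c,c]E+\de_\omega c\,\mu\,e^{[n-1]}+\tfrac12\mu\mu\bigl(e^{[n-2]}F_\omega+\Lambda e^{[n]}\bigr).
\]
\end{proposition}

\begin{proof}
The embedding sends $(x,a)$ to the covector $\delta Q_a+\cX_a$ at $(x,0)$. Its restriction to the zero section is $\cX_a$. By \eqref{eq:pihat}, the value of $\widehat\pi$ on two such covectors is $-S(a,a')+S(a,a')-S(a',a)=S(a,a')$.
\end{proof}

\begin{remark}
For $N=4$ and $\Lambda=0$ this is, up to sign conventions, the functional $\intc\frac12E[c,c]+\mu e\,\de_\omega c+\frac12\mu^2F_\omega$ of \cite[\S6]{CFT26}. That functional is therefore the restriction of a strict BF$^2$V action to a presymplectic submanifold.
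\end{remark}

\section{Conclusion and outlook}

In every dimension and for every cosmological constant, the corner gauge transformations of Palatini--Cartan gravity belong to a Poisson structure. For $N\geq4$ and a spacelike corner, such a structure must involve infinitely many transversal jets. With one null deformation it exists on a quotient of the corner fields, and we have found the smallest such quotient. With both, there is no reduction beyond tangential rotations, and we have constructed it on an extension.

Some questions remain open. We do not know whether, for $N\geq4$, the full structure $D$ lies in the graph of a local Poisson bivector on $F_\Gamma$ modulo tangential rotations. Theorem~\ref{thm:optimal} uses positivity and is proved only for spacelike corners, and corners with degenerate metric are not treated. It would also be interesting to quantize \eqref{eq:piplus}. Since these brackets are linear, the enveloping algebra of the algebroid $B$ is a natural candidate for a quantum corner algebra containing the null deformations.

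\appendix

\section{Charts on the space of corner fields}\label{app:chart}

\begin{proof}[Proof of Lemma~\ref{lem:chart}]
In the gauge \eqref{eq:gauge}, the Hamiltonian and momentum constraints on $\Sigma$ have the form
\[
q_s^{ij}\partial_s^2g_{ij}=\dots,\qquad q_s^{ij}\partial_s\partial_tg_{ij}=\dots,\qquad\partial_s\partial_tg_{si}=\dots,
\]
where each factor in the omitted terms has at most one derivative in $(s,t)$. Differentiating $k-2$ times in $s$ expresses the Cauchy data of degree $k$, other than $U_k$ and $W_k$, through data of lower degree.

The remaining Einstein equations can be solved for $\partial_t^2g_t$, and determine the rest of the Taylor series recursively. Their $ij$-components read $(\eta_t\partial_t^2+g^{ss}\partial_s^2)g_{ij}=\dots$, with omitted terms of the same kind. This gives the statement about orders, and \eqref{eq:leading}. By the contracted Bianchi identity, the constraints satisfy a homogeneous linear evolution system in $t$, so they vanish as formal series. Borel's lemma then provides a formal solution.

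We have obtained a map from free fields to $F_\Gamma\subset\tilde F_\Gamma$ given by differential operators. It has a left inverse of the same kind, defined on an open subset of $\tilde F_\Gamma$. Indeed, moving the corner with the frozen parameter $a=(0,\epsilon_s)$ sweeps out $\Sigma$. The coframe and connection pulled back to $\Sigma$ have Taylor series
\[
\epsilon_s\,\de s+\sum_k\frac{s^k}{k!}\X_a^ke,\qquad\sum_k\frac{s^k}{k!}\X_a^k\omega .
\]
They determine the metric and second fundamental form of $\Sigma$, and hence the free fields. Thus $F_\Gamma$ is locally a smooth retract of an open subset of $\tilde F_\Gamma$, parametrized by the free fields.
\end{proof}

To see that $\X_a$ is tangent to $F_\Gamma$, take a curve of positions with parameter $\varepsilon$ and velocity $a$. Every Taylor coefficient of the Einstein equation at the displaced corner is $O(\varepsilon^2)$. The recursion above therefore holds up to $O(\varepsilon^2)$. So the resulting curve in $\tilde F_\Gamma$ agrees to first order with the curve in $F_\Gamma$ which has the same free fields.

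\section{Longer arguments}

\subsection{Proof of \eqref{eq:invol}}\label{app:invol}
First let $a,a'$ be field-independent. On a tangent vector $\Z$, the left side of \eqref{eq:invol} equals
\[
\Z S(a,a')+\delta\cX_{a'}(\X_a,\Z)-\delta\cX_a(\X_{a'},\Z).
\]
From \eqref{eq:S} and \eqref{eq:form} we obtain
\begin{align*}
\Z S(a,a')&=\intc[c,c']\Z E+\Z\omega\,(c\cdot\tau'-c'\cdot\tau)+\de_\omega c\,\Z\tau'-\de_\omega c'\,\Z\tau\\
&\qquad+\mu\mu'\bigl(e^{[n-2]}\de_\omega\Z\omega+\Psi\,\Z e\bigr),\\
\delta\cX_{a'}(\X_a,\Z)&=\intc\Z\omega\,\X_a\tau'-(\de_\omega c+R_\mu)\Z\tau',
\end{align*}
where
\[
\X_a\tau'=\mu'\,\de_\omega\mu\,e^{[n-2]}-c\cdot\tau'+(c\cdot\mu')e^{[n-1]},\qquad\Z\tau'=\mu'e^{[n-2]}\Z e .
\]
In the sum, the terms containing $\de_\omega c$, $\de_\omega c'$, $c\cdot\tau'$ and $c'\cdot\tau$ cancel in pairs. The terms containing $\de_\omega\mu$ and $\de_\omega\mu'$ combine to $-\Z\omega\,\de_\omega(\mu\mu'e^{[n-2]})$. By Stokes' theorem this cancels the term containing $\de_\omega\Z\omega$. What remains is
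\[
\intc[c,c']\Z E+\Z\omega\,(c\cdot\mu'-c'\cdot\mu)e^{[n-1]}+\bigl(\mu\mu'\Psi-(\mu'R_\mu-\mu R_{\mu'})e^{[n-2]}\bigr)\Z e .
\]
By \eqref{eq:E2} the last term is $-R(\mu,\mu')\Z E$. Comparing with \eqref{eq:bracket}, we obtain $\cX_{[a,a']}(\Z)$.

For field-dependent parameters, the additional terms are $\cX_{\X_aa'-\X_{a'}a}(\Z)+\langle\sD_{\Z a},\sD_{a'}\rangle$. The first completes the bracket of $A$ and the second vanishes by isotropy. \qed

\subsection{Density of $F^\circ_\Gamma$}\label{app:dense}
Let $n\geq2$ and let $\mathcal U$ be a nonempty open subset of a chart. After shrinking $\mathcal U$, we may assume that the second fundamental form is never identically zero. Let $\mathfrak k_x=\{a:\X_a(x)=0\}$, and choose $x\in\mathcal U$ at which $\dim\mathfrak k_x$ is minimal. We show that $\mathfrak k_x=0$.

Choose $k$ with $\ker\X^k(x)=\mathfrak k_x$. Let $x'\in\mathcal U$ differ from $x$ only in the free fields of order $k+4$. The two points have the same $e,\omega,R^{(0)},\dots,R^{(k+1)}$, and hence the same operator $\X^k$. Thus $\mathfrak k_{x'}\subset\mathfrak k_x$, and equality holds by minimality. For $(c,\mu)\in\mathfrak k_x$, the equation $\X_aR^{(k+1)}=0$ at both points gives
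\[
\iota_\mu\bigl(R^{(k+2)}(x')-R^{(k+2)}(x)\bigr)=0 .
\]
This difference vanishes when a derivative slot is tangential. When all derivative slots are normal and the curvature slots are $(\nu,e_i,\nu',e_j)$ with $\nu,\nu'\in\cN$, it equals $\pm\frac12\partial^{k+2}\partial_\nu\partial_{\nu'}h_{ij}$. So the normal part of $\mu$, as a directional derivative, annihilates all homogeneous solutions of degree $k+4$ of the first equation in \eqref{eq:leading}. These are spanned by $(t\pm s)^{k+4}$, or by the real and imaginary parts of $(t+is)^{k+4}$. Hence $\mu=e\zeta$ is tangential, and $\X_aq=0$ says that $\zeta$ is a Killing field of $q$.

The dimension of $\ker\X^k$ is upper semicontinuous. So $\dim\mathfrak k$ is minimal on a neighbourhood of $x$, and the argument above applies throughout that neighbourhood. In dimension at least two a generic metric, of any signature, has no nonzero Killing field. Indeed, after a small perturbation, $n$ of its scalar curvature invariants are coordinates near some point; a Killing field then vanishes near that point, and hence everywhere. We may therefore assume that $q$ has no nonzero Killing field, so that $\mu=0$.

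Now $c\cdot e=0$ and $\de_\omega c=0$. If $c\neq0$, it is a nowhere vanishing parallel section of $\wedge^2\cN$. Then $\cN$ is parallel and the second fundamental form vanishes, contrary to the choice of $\mathcal U$. Hence $\mathfrak k_x=0$. \qed

\end{document}
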